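\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts,latexsym}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wb}{\widetilde b}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}
\newenvironment{pf}{\noindent {\bf Proof.}}{\hfill $\Box$\vspace{0.3cm}}

\begin{document}

\title[Betti numbers of spherical quotients]
{The growth of Betti numbers of spherical quotients \\ via orbit type strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is concerned with the amount of cohomology that a sphere can
acquire when it is divided by a finite group. Over the rationals it
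acquires none. In positive characteristic the orbit space $S^{n-1}/G$ can
be complicated, and it is of interest because it is the link of a point in
an orbifold. Kapon \& Slutsky~\cite{KS} recently proved that for linear
actions the total Betti number of $S^{n-1}/G$, over any field, is at most
$\exp(O(n\log^2 n))$, and at most $3^n$ if $G$ is abelian. This is the
main input for their volume bound on the Betti numbers of negatively
curved orbifolds. Their work leaves the true order of growth open. They
also raise the question whether linearity of the action can be dispensed
with by some linearization principle, and point out that there is no such
principle on the geometric level~\cite[\S 1.1]{KS}.

We show that the growth is simply exponential, and we find the exact rate
in every characteristic other than $2$ and $3$. Let $B_p(n)$ be the
supremum of the total reduced mod $p$ Betti number of $X/G$, where $G$
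runs through all finite groups and $X$ through all finite $G$-CW complexes
with the mod $p$ homology of $S^{n-1}$. By~\cite{I}, this includes all
smooth actions on spheres. We prove that
\[
 \frac{3^{\lfloor n/2\rfloor}}{128\,n^3}\,\,\le\,\, B_p(n)\,\,\le\,\,
 3^{\lfloor n/2\rfloor}\quad\mbox{for } p\ge5,
 \qquad\mbox{and}\qquad B_p(n)\,\le\, 2^{5n/2}\quad\mbox{for all } p .
\]
The lower bound holds for $p=3$ as well, and $B_2(n)\ge 2^n/(128\,n^3)$.
For these two primes we do not determine the exact base of the
exponential. Nor do we treat actions without an equivariant cell
structure.

In particular, for $p\ge 5$ and $n\ge 5$ the total mod $p$ Betti number of
$S^{n-1}/G$ is at most $2^{n-1}$, the value that Gromov~\cite{Gr}
conjectured as a bound for nonnegatively curved manifolds of this
dimension.

The quantity that we actually estimate is the sum of the Betti numbers of
all orbit type strata. Unlike the cohomology of the orbit space, it is
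submultiplicative under direct sums of representations, so that only
irreducible representations need attention. For odd $p$ these are
monomial, and we sort their vectors by support. Most supports are moved by
the group. This yields a gain, which for $p\ge5$ pays for the losses on
the few symmetric supports.

Estimates for the cohomology of orbit spaces go back to Floyd~\cite{F}.
The argument in~\cite{KS} decomposes the sphere by supports for an abelian
normal subgroup, and then applies an estimate of Floyd's type once for
each composition factor of a Sylow subgroup of the quotient. We use both
of these devices. For elementary abelian groups the homology of linear
quotients was computed by Swartz~\cite{S} in terms of matroids, and our
lower bounds come from his deletion-contraction recursion. The passage
from nonlinear to linear actions combines a theorem of Dotzel \&
Hamrick~\cite{DH} with known properties of complexes of permutation
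modules, due to Bouc~\cite{Bo} and Miller~\cite{M}.

The paper is arranged as follows. Section~\ref{sect_prelim} recalls what
we need about orbit spaces and representations of $p$-groups. In
Section~\ref{sect_sigma} we introduce the stratified Betti number, study
its behavior under products and under passage to a subgroup of index $p$,
and obtain an exponential bound for all primes. Section~\ref{sect_supp}
improves this to the optimal bound for $p\ge 5$. In
Section~\ref{sect_lower} we show that random diagonal actions have large
cohomology. Section~\ref{sect_main} reduces general actions to linear ones
and concludes with the main theorem.

\section{Orbit spaces and representations of $p$-groups}
\label{sect_prelim}

Throughout, $p$ is a prime, $P$ is a finite $p$-group, and $C_p$ is the
cyclic group of order~$p$. Cohomology is taken with coefficients in
$\F_p$. We write $b$, $\wb$ and $b_c$ for the total dimensions of
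ordinary, reduced and compactly supported cohomology, and $b_c^i$ for the
dimension of $H^i_c$.

\subsection{Two inequalities}

By a {\bf $P$-space} we mean a locally closed, invariant, semialgebraic
subset of a real representation of $P$. It is a {\bf cone} if it is
invariant under positive scalars and does not contain $0$. Orbit spaces of
$P$-spaces are locally compact and semialgebraic, hence have finite $b_c$.
If $Z'$ is closed in $Z$, the long exact sequence gives
\begin{equation}\label{eq_subadd}
   b_c(Z)\,\le\, b_c(Z')+b_c(Z\setminus Z') .
\end{equation}

Let $C\cong C_p$ act semialgebraically on a locally compact semialgebraic
set $Z$. Floyd's inequality \cite{F}, \cite[Ch.~III, \S\S 3--4]{Br},
applied to the one-point compactification, states that for every $j\ge0$
\begin{equation}\label{eq_floyd}
   b_c^j\big((Z\setminus Z^C)/C\big)+\sum_{i\ge j}b_c^i(Z^C)
   \,\,\le\,\,\sum_{i\ge j}b_c^i(Z) .
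\end{equation}

\subsection{Irreducible representations}\label{ssect_irr}

Define groups $W_j$ acting on $V_j=\C^{p^j}$ by
\[
   W_0=U(1),\qquad W_{j+1}=W_j^{\,p}\rtimes C_p,\qquad
   V_{j+1}=V_j^{\,p},
\]
where $C_p$ permutes the factors cyclically. An irreducible complex
representation of a $p$-group is one-dimensional or induced from a normal
subgroup of index $p$. By induction, it is given by a homomorphism to some
$W_j$. If $p$ is odd, every nontrivial irreducible real representation is
the underlying real representation of an irreducible complex one.

\begin{lm}\label{lm_irr}
Let $V$ be an irreducible real representation of $P$ with $\dim V>2$. Then
$\dim V=2p^j$ for some $j\ge1$, and the restriction of $V$ to some subgroup
of index $p$ is a sum of $p$ representations of equal dimension.
\end{lm}

\begin{pf}
For odd $p$ this follows from the above. For $p=2$ the dimension is a
power of $2$, and we may assume $V$ to be faithful. Suppose that $P$ has a
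noncyclic abelian normal subgroup. Then it has a normal subgroup
$\langle z,u\rangle\cong C_2\times C_2$ with $z$ central, and $z$ acts as
$-1$. The two eigenspaces of $u$ are nonzero and are permuted by $P$,
transitively since $V$ is irreducible. Their stabilizer is the required
subgroup. Otherwise $P$ has a cyclic subgroup of index $2$
\cite[Thm.~5.4.10]{Go}. Then $\dim V=4$, and the restriction to this
subgroup is a sum of two planes.
\end{pf}

\section{Counting cohomology stratum by stratum}\label{sect_sigma}

\subsection{The stratified Betti number}

Let $X$ be a $P$-space. We denote by $P_x$ the stabilizer of $x$, by $X_H$
the set of points with stabilizer $H$, and by $X_{(H)}$ the set of points
with stabilizer conjugate to $H$.

\begin{df}
The {\bf stratified Betti number} of $X$ is
\[
   \sigma(P,X)\,=\,\sum_{(H)}\, b_c\big(X_{(H)}/P\big),
\]
where $(H)$ runs through the conjugacy classes of subgroups of $P$.
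\end{df}

Stabilizers can only grow in a limit. Hence the set where $|P_x|\ge t$ is
closed, and a union of strata whose stabilizers all have the same order is
a topological disjoint union. Together with \eqref{eq_subadd}, this gives
the following properties.
\begin{enumerate}
\item[(S1)] $b_c(X/P)\le\sigma(P,X)$.
\item[(S2)] If $X$ has a finite filtration by closed $P$-subspaces with
successive differences $X_i$, then $\sigma(P,X)\le\sum_i\sigma(P,X_i)$.
\item[(S3)] If $Y\subseteq X$ is invariant under $Q\le P$, and $X$ is the
topological disjoint union of the sets $gY$, $gQ\in P/Q$, then
$\sigma(P,X)=\sigma(Q,Y)$.
\end{enumerate}
Also, $\sigma(P,X)$ does not change when $P$ is divided by the kernel of
the action.

\begin{expl}\label{ex_small}
{\rm For a trivial representation $\sigma=1$. For a sign representation
the strata of the orbit space are a point and an open ray, so $\sigma=2$.
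For a nontrivial rotation group of the plane they are a point and a
cylinder, so $\sigma=3$. For a dihedral $2$-group of order at least $8$
they are a point, two rays and an open sector, so $\sigma=4$. Thus
$\sigma(P,V)\le 2^{\dim V}$ for all irreducible $V$ of dimension at
most~$2$.}
\end{expl}

\subsection{Products}

\begin{prop}\label{prop_prod}
For $P$-spaces $X$ and $Y$, and the diagonal action on $X\times Y$,
\begin{equation}\label{eq_prod}
   \sigma(P,X\times Y)\,\le\,\sum_{(H)}\,
   b_c\big(X_{(H)}/P\big)\,\sigma(H,Y).
\end{equation}
In particular,
$\sigma(P,X\times Y)\le\sigma(P,X)\cdot\max_{H\le P}\sigma(H,Y)$.
\end{prop}

\begin{pf}
By (S2) we may assume that $X=X_{(H)}$. The $p$-group $W=N_P(H)/H$ acts
freely on $X_H$ with quotient $X/P$, and
\[
   (X\times Y)/P\,\cong\,\big(X_H\times (Y/H)\big)/W .
\]
For $x\in X_H$, the stabilizer of $(x,y)$ is $H_y$. Given a conjugacy
class $(K)$ of subgroups of $P$, let $Y[K]$ be the set of $y$ for which
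$H_y$ is conjugate to $K$ in $P$. This set is invariant under $N_P(H)$,
and it is a topological disjoint union of strata of the $H$-space $Y$.
Hence $\sum_{(K)}b_c(Y[K]/H)=\sigma(H,Y)$.

The stratum $(X\times Y)_{(K)}/P$ is a fiber bundle over $X/P$ with fiber
$Y[K]/H$ and structure group $W$. Since $W$ is a $p$-group, the $W$-module
$H_c^*(Y[K]/H)$ has a filtration with trivial one-dimensional quotients.
The Leray spectral sequence with compact supports therefore yields
\[
   b_c\big((X\times Y)_{(K)}/P\big)\,\le\, b_c(X/P)\cdot b_c(Y[K]/H).
\]
Summation over $(K)$ proves the claim.
\end{pf}

\subsection{Subgroups of index $p$}

\begin{prop}\label{prop_index}
Let the $P$-space $X$ be a cone of dimension at most $d$, and let $P'$ be a
subgroup of index $p$ in $P$. Then $\sigma(P,X)\le d\cdot\sigma(P',X)$.
\end{prop}

\begin{pf}
Put $C=P/P'$. For each $P$-conjugacy class $(K)$ of subgroups of $P'$ let
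\[
   Z_K\,=\,\{x\in X\mid P_x\cap P'\mbox{ is conjugate to }K
   \mbox{ in }P\}\,/\,P' .
\]
This is a topological disjoint union of strata of $X/P'$, so
$\sum_{(K)}b_c(Z_K)=\sigma(P',X)$.

The group $C$ acts on $Z_K$, and it fixes the image of $x$ if and only if
$P_x\not\subseteq P'$. Thus $(Z_K\setminus Z_K^C)/C=X_{(K)}/P$, whereas
$Z_K^C$ is the union of the strata $X_{(H)}/P$ with $H\not\subseteq P'$
and $H\cap P'$ conjugate to $K$. All these $H$ have order $p\,|K|$, so the
union is topologically disjoint. It follows that
\[
   \sigma(P,X)\,=\,\sum_{(K)}\Big(b_c\big((Z_K\setminus Z_K^C)/C\big)
   +b_c(Z_K^C)\Big).
\]
Since $X$ is a cone, each of these spaces is a product with $\R$, and its
compactly supported cohomology lies in degrees $1,\dots,d$. Adding up
\eqref{eq_floyd} for $j=1,\dots,d$, we see that the summand indexed by
$(K)$ is at most $d\cdot b_c(Z_K)$.
\end{pf}

\subsection{An exponential bound for all primes}

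\begin{thm}\label{thm_allp}
For every real representation $V$ of a finite $p$-group $P$,
\[
   \sigma(P,V)\,\le\, 2^{\,5\dim V/2}.
\]
\end{thm}

\begin{pf}
Put $d_j=2p^j$, $a_0=2$, and $a_j=a_{j-1}\,d_j^{1/d_j}$ for $j\ge1$. We
show by induction on $j$, for all $p$-groups at once, that
$\sigma(P,V)\le a_j^{\dim V}$ whenever the irreducible summands of $V$
have dimension at most $d_j$. This hypothesis is inherited by restrictions
to subgroups. Hence, by Proposition~\ref{prop_prod} and induction on
$\dim V$, it is enough to consider irreducible $V$.

The case $j=0$ is Example~\ref{ex_small}. For $j\ge1$ we may assume that
$\dim V=d_j$. Choose $P'$ by Lemma~\ref{lm_irr}. The subspace $V^{P'}$ is
$P$-invariant. It is not all of $V$, because $C_p$ has no irreducible real
representation of dimension greater than $2$. So the origin is a stratum
for both groups, and Proposition~\ref{prop_index} gives
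\[
   \sigma(P,V)\,\le\,1+d_j\,\sigma(P',V\setminus\{0\})\,\le\,
   d_j\,\sigma(P',V)\,\le\, d_j\,a_{j-1}^{d_j}\,=\,a_j^{d_j}.
\]
Finally, $t^{1/t}$ decreases for $t\ge4$, and $d_j\ge 2^{j+1}$. Therefore
$\log_2a_j\le 1+\sum_{i\ge2}i\,2^{-i}=5/2$.
\end{pf}

\section{The support stratification of a monomial representation}
\label{sect_supp}

For the coordinatewise action of $C_p^{\,m}$ on $\C^m$ we have
$\sigma=3^m$. We show that for $p\ge 5$ no $p$-group does worse. The proof
of Theorem~\ref{thm_allp} cannot give this, since it loses a factor $d_j$
on the whole representation. We shall confine that loss to a small part.

\subsection{Types of supports}

The support of a vector in $V_j=\C^{p^j}$ is the set of indices of its
nonzero coordinates. The group $W_j$ permutes the indices.

\begin{df}
A {\bf type} of level $j$ is a $W_j$-orbit $\tau$ of subsets of
$\{1,\dots,p^j\}$. We denote by $V_\tau$ the set of vectors whose support
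belongs to $\tau$, and put
\[
   c_j=\sup_P\,\sum_\tau\sigma(P,V_\tau),\qquad
   m_j=\sup_P\,\max_\tau\,\sigma(P,V_\tau),
\]
where $P$ runs through the finite $p$-subgroups of $W_j$, and $\tau$
through the types of level~$j$.
\end{df}

The set $V_\tau$ is the topological disjoint union of the tori $(\C^*)^S$,
$S\in\tau$. It is a cone unless $\tau=\{\emptyset\}$. Filtering $V_j$ by
the size of the support, we obtain from (S2) that
\begin{equation}\label{eq_cj}
   \sigma(P,V_j)\,\le\, c_j .
\end{equation}

\begin{prop}\label{prop_rec}
For $j\ge0$ and $d=2p^{j+1}$,
\[
   m_{j+1}\,\le\, d\,m_j^{\,p},\qquad
   c_{j+1}\,\le\,\max\Big\{\,c_j^{\,p},\,\,
   \frac{c_j^{\,p}}{p}+d\,c_j\,m_j^{\,p-1}\Big\}.
\]
\end{prop}

\begin{pf}
A type $\tau$ of level $j+1$ is the same as a sequence
$(\tau_1,\dots,\tau_p)$ of types of level $j$, taken up to rotation. The
set $V_\tau$ is the topological disjoint union of the distinct rotations
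of $V_{\tau_1}\times\dots\times V_{\tau_p}$. There is one such product if
the sequence is constant, and there are $p$ otherwise.

Let $P$ be a finite $p$-subgroup of $W_{j+1}$, and $P'=P\cap W_j^{\,p}$.
Every subgroup of $P'$ acts on each factor $V_j$ through a finite
$p$-subgroup of $W_j$. We apply \eqref{eq_prod} repeatedly, adding one
factor at a time. Once for a fixed sequence, and once summing over the
type of the new factor at each step, this gives
\begin{eqnarray}
   \sigma(P',V_{\tau_1}\times\dots\times V_{\tau_p})
   &\le& \sigma(P',V_{\tau_1})\,m_j^{\,p-1}, \label{eq_one}\\
   \sum_{\tau_1,\dots,\tau_p}
   \sigma(P',V_{\tau_1}\times\dots\times V_{\tau_p})
   &\le& c_j^{\,p}. \label{eq_all}
\end{eqnarray}
If $P=P'$, it follows that $\sigma(P,V_\tau)\le p\,m_j^{\,p}$ and
$\sum_\tau\sigma(P,V_\tau)\le c_j^{\,p}$.

Now let $P\neq P'$. If $\tau$ is nonconstant, then $P$ permutes its $p$
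products transitively, with stabilizer $P'$. By (S3), each of the $p$
corresponding terms in \eqref{eq_all} equals $\sigma(P,V_\tau)$. So each
nonconstant type contributes at most $m_j^{\,p}$, and together they
contribute at most $c_j^{\,p}/p$.

If $\tau=(\rho,\dots,\rho)$, then Proposition~\ref{prop_index} and
\eqref{eq_one} give
\[
   \sigma(P,V_\tau)\,\le\, d\,\sigma(P',V_\rho)\,m_j^{\,p-1};
\]
for $\rho=\{\emptyset\}$ this holds trivially. The right hand side is at
most $d\,m_j^{\,p}$, and its sum over $\rho$ is at most
$d\,c_j\,m_j^{\,p-1}$.
\end{pf}

\subsection{Vectors of full support on the first level}

The recursion is too weak to start from $c_0=3$ and $m_0=2$, so we treat
the first level directly.

\begin{lm}\label{lm_torus}
Let $p$ be odd, and let $P$ be a finite $p$-subgroup of $W_1$ that is not
contained in $U(1)^p$. Then
\[
   \sigma\big(P,(\C^*)^p\big)\,\le\,\frac{2^p}{p}+3p^2-2 .
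\]
\end{lm}

\begin{pf}
Put $A=P\cap U(1)^p$ and $C=P/A\cong C_p$. The group $A$ acts freely on
$(\C^*)^p$, and the quotient is a complex manifold
$Z\cong T\times\R^p$, where $T=U(1)^p/A$ is a torus. A generator of $C$
acts holomorphically on $Z$. On $\R^p$ it acts by a cyclic shift, and on
$T$ by an affine map whose linear part is induced by that shift. The fixed
set $F=T^C\times\R$ is thus a finite, possibly empty, union of cylinders.
Let $U=(Z\setminus F)/C$. All nontrivial stabilizers have order $p$, and
$U$ and $F$ are orientable, so Poincar\'e duality gives
\[
   \sigma\big(P,(\C^*)^p\big)\,=\,b_c(U)+b_c(F)\,=\,b(U)+b(F).
\]
We write $H^*_C$ for Borel equivariant cohomology.

\smallskip\noindent
{\bf Step 1:} {\em $b(U)\le\sum_{i\le 2p-2}\dim H^i_C(T)$, and
$b(F)=\dim H^i_C(T)$ for large $i$.}\\
The normal bundle of $F$ is complex of rank $p-1$, and $C$ fixes no
nonzero normal vector. Its equivariant Euler class therefore restricts, at
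each point of $F$, to a nonzero multiple of $y^{p-1}$, where
$y\in H^2(BC)$ is the polynomial generator. Filtering
$H_C^*(F)=H^*(F)\otimes H^*(BC)$ by the degree in the first factor, we see
that multiplication by this class is injective. Hence the Gysin map
$H^*_C(F)\to H_C^{*+2p-2}(Z)$ is injective, and the restriction
\[
   H_C^*(T)=H_C^*(Z)\,\lra\, H_C^*(Z\setminus F)=H^*(U)
\]
is onto. Splitting off the diagonal of $\R^p$ exhibits $U$ as the product
of $\R$ with a connected noncompact manifold of dimension $2p-1$. So
$H^i(U)=0$ for $i>2p-2$. This proves the first claim, and it shows that
the Gysin map is bijective in large degrees, which proves the second.

\smallskip\noindent
{\bf Step 2:} {\em The $C$-module $H^*(T)$.}\\
Let $L=H_1(T;\Z)$, so that $L\otimes\Q\cong\Q[C]$, and let $L_0\subset L$
be the kernel of the norm. Then $L/L_0\cong\Z$, and $L_0$ is projective of
rank one over $\Z[e^{2\pi i/p}]$. Hence $L_0/pL_0$ is a single Jordan
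block $J$ of size $p-1$, which is self-dual. It follows that $H^q(T)$ has
a two-step filtration with quotients $\Lambda^qJ$ and $\Lambda^{q-1}J$.

Identifying $J$ with the augmentation ideal of $\F_p[C]$, we get exact
sequences
\[
   0\lra\Lambda^qJ\lra\Lambda^q\,\F_p[C]\lra\Lambda^{q-1}J\lra0 ,
\]
whose middle term is free for $0<q<p$. By dimension shifting, the Tate
cohomology of $\Lambda^qJ$ is one-dimensional in every degree, for
$0\le q\le p-1$. So $\Lambda^qJ$ has exactly one Jordan block that is not
free, and
\[
   \dim H^a(C;\Lambda^qJ)=1\ \mbox{ for }a>0,\qquad
   \dim H^0(C;\Lambda^qJ)\le 1+\frac1p\Big(\binom{p-1}{q}-1\Big).
\]

\smallskip\noindent
{\bf Step 3:} {\em The count.}\\
We use the spectral sequence $H^a(C;H^q(T))\Rightarrow H_C^{a+q}(T)$. Each
of the $p$ modules $\Lambda^qJ$ occurs twice, in degrees $q$ and $q+1$. By
Step~1 we obtain $b(F)\le 2p$ and
\begin{eqnarray*}
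   b(U)&\le&\sum_{q=0}^{p-1}\Big((2p-1-q)+(2p-2-q)
   +\frac2p\Big(\binom{p-1}{q}-1\Big)\Big)\\
   &=&3p^2-2p+\frac{2^p}{p}-2 .
\end{eqnarray*}
The lemma follows by adding the two bounds.
\end{pf}

\begin{lm}\label{lm_base}
For $p\ge5$ we have $m_1\le 3^{p-1}$ and $c_1\le 3^p$.
\end{lm}

\begin{pf}
For $p\ge5$,
\begin{equation}\label{eq_num}
   p\,2^{p-1}\le 3^{p-1}\qquad\mbox{and}\qquad
   \frac{2^p}{p}+3p^2-2\le 3^{p-1}.
\end{equation}
Indeed, for $p=5$ these read $80\le81$ and $79.4\le 81$, and the left hand
sides grow by a factor less than $3$ when $p\ge 5$ is increased by one.

A subgroup of $U(1)^p$ acts on $(\C^*)^S$ by translations, so its
stratified Betti number there is $2^{|S|}$. A type other than the one of
full support consists of at most $p$ proper subsets. Hence, if
$P\subseteq U(1)^p$, each type contributes at most $p\,2^{p-1}$, and all
types together contribute $3^p$.

If $P\not\subseteq U(1)^p$, then by (S3) the type of a nonempty proper
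subset $S$ contributes $2^{|S|}$, and these types together contribute less
than $3^p/p$. The empty support contributes $1$, and the full support at
most $3^{p-1}$, by Lemma~\ref{lm_torus} and \eqref{eq_num}. The sum is
less than $3^p$.
\end{pf}

\subsection{The optimal bound for $p\ge5$}

\begin{thm}\label{thm_sharp}
Let $p\ge5$. For every real representation $V$ of a finite $p$-group~$P$,
\[
   \sigma(P,V)\,\le\, 3^{\lfloor \dim V/2\rfloor}.
\]
\end{thm}

\begin{pf}
By Proposition~\ref{prop_prod} and induction on the dimension, we may
assume that $V$ is irreducible and nontrivial. In view of
subsection~\ref{ssect_irr} and \eqref{eq_cj}, it suffices to show that
$c_j\le N_j:=3^{p^j}$ for all $j$. We have $c_0=3$. Put
\[
   \varepsilon_j\,=\,2p^{j+1}\,(m_j/N_j)^{p-1}.
\]
We prove by induction that $c_j\le N_j$ and $\varepsilon_j\le 2/3$ for all
$j\ge1$. For $j=1$ this follows from Lemma~\ref{lm_base}, since
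$\varepsilon_1\le 2p^2/3^{p-1}\le 50/81$.

Assume both inequalities for $j$. As $N_{j+1}=N_j^{\,p}$,
Proposition~\ref{prop_rec} gives
\[
   \frac{c_{j+1}}{N_{j+1}}\,\le\,\max\Big\{1,\,\frac1p+\varepsilon_j\Big\}
   \,=\,1,\qquad
   \frac{m_{j+1}}{N_{j+1}}\,\le\,\varepsilon_j\,\frac{m_j}{N_j}.
\]
The second estimate implies
$\varepsilon_{j+1}\le p\,\varepsilon_j^{\,p}\le
p\,(2/3)^{p-1}\varepsilon_j$, and this is at most $\varepsilon_j$
by~\eqref{eq_num}.
\end{pf}

\section{Diagonal actions with large cohomology}\label{sect_lower}

In this section $A$ is an elementary abelian $p$-group. We put $e=1$ for
$p=2$ and $e=2$ for odd $p$. A {\bf line} is a representation of $A$ on
$\R^e$ given by a character $A\to C_p$, where $C_p$ acts by sign change,
respectively by rotation. For a sum of lines $V$ we write
$\beta(A,V)=b_c(V/A)$, and we denote by $V^\circ_A$ the set of points with
trivial stabilizer.

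\subsection{Deletion and contraction}

The next recursion underlies the formulas of Swartz~\cite{S}. We include a
proof of the form that we need. An induction of a similar kind is used for
Bredon homology in~\cite{HS}.

\begin{prop}\label{prop_dc}
Let $V'$ be a faithful sum of lines, and let $L$ be a nontrivial line with
kernel $K$. Then
\[
   \beta(A,V'\oplus L)\,=\,\beta(A,V')+e\,\beta(K,V').
\]
\end{prop}

\begin{pf}
We prove two statements about faithful sums of lines $V$, by induction on
the number of summands, and obtain the formula along the way:
\begin{enumerate}
\item[(i)] $H^*(BA)\to H^*(V_A^\circ/A)$ is onto;
\item[(ii)] $H_c^*(V_A^\circ/A)\to H_c^*(V/A)$ is onto.
\end{enumerate}
Let $D=(\R^e\setminus\{0\})/C_p$. This is an open ray or a cylinder, so
$b_c(D)=e$, and $H^*(BC_p)\to H^*(D)$ is onto.

Suppose first that the characters of the summands form a basis of the
character group, of rank $r$. Then $V_A^\circ/A=D^r$, and $V/A$ is
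$[0,\infty)^r$ or $\C^r$. Both statements are clear in this case.
Otherwise $V=V'\oplus L$ with $V'$ faithful. If $L$ is trivial, we only
take a product with $\R^e$. So let $L$ be nontrivial, with kernel $K$.

Write $A=K\times C_p$, where $C_p$ acts on $L$ in the standard way. The
diagonal action of $C_p$ on $V'$ extends to a diagonal action $\phi$ of
$O(1)$, respectively $U(1)$. After the change of coordinates
$(v,z)\mapsto(\phi(z/|z|)^{-1}v,\,z)$ on $V\setminus V'$, the factor $C_p$
acts on $z$ only. Thus we have compatible identifications
\[
   (V\setminus V')/A\,\cong\,(V'/K)\times D,\qquad
   (V_A^\circ\setminus V')/A\,\cong\,(V_K'^{\,\circ}/K)\times D .
\]
Consider the Gysin sequence of the closed submanifold
$V_A'^{\,\circ}/A$ of $V_A^\circ/A$,
\[
   H^{*-e}(V_A'^{\,\circ}/A)\lra H^*(V_A^\circ/A)\lra
   H^*\big((V_K'^{\,\circ}/K)\times D\big).
\]
By induction, $H^*(BA)$ maps onto both outer terms. So the sequence is
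short exact, and the image of its first map consists of products of the
Euler class of $L$ with classes from $H^*(BA)$. This proves (i).

By Poincar\'e duality, $H_c^*(V_A^\circ/A)\to H_c^*(V_A'^{\,\circ}/A)$ is
onto. Together with (ii) for $V'$, this shows that
$H_c^*(V/A)\to H_c^*(V'/A)$ is onto. Hence
\[
   0\lra H_c^*\big((V'/K)\times D\big)\lra H_c^*(V/A)\lra
   H_c^*(V'/A)\lra0
\]
is exact, which is the asserted formula. The corresponding short exact
sequence for the free parts maps to this one. The map is onto on the outer
terms by induction, hence also in the middle. This proves (ii).
\end{pf}

\subsection{Random sums of lines}

\begin{thm}\label{thm_lower}
For every $p$ and every $m\ge1$ there are an elementary abelian $p$-group
$A$ and a sum $V$ of $m$ lines with
\[
   \beta(A,V)\,\ge\,\frac{(1+e)^m}{128\,m^3}.
\]
\end{thm}

\begin{pf}
Let $A$ have rank $r$, and let $V$ be given by $k$ independent, uniformly
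distributed characters. Let $f(k,r)$ be the expected value of the random
variable that equals $\beta(A,V)$ if $V$ is faithful, and $0$ otherwise.
Clearly $f(k,0)=1$. We claim that for $1\le r\le k$,
\begin{equation}\label{eq_random}
   f(k,r)\,\ge\, f(k-1,r)+e\,(1-p^{-r})(1-p^{\,r-k})\,f(k-1,r-1).
\end{equation}
Write $V=V'\oplus L$, and count only the outcomes in which $V'$ is
faithful. If $L$ is trivial, then $\beta(A,V)=\beta(A,V')$. With
probability $1-p^{-r}$ it is nontrivial, with some kernel $K$, and
Proposition~\ref{prop_dc} gives the additional term $e\,\beta(K,V')$.
Condition on $K$ and on the restriction of $V'$ to $K$, assumed faithful.
The values of the first $k-1$ characters on a fixed $g\notin K$ form a
uniformly distributed vector in $\F_p^{k-1}$. Now $V'$ is faithful for $A$
exactly if this vector avoids the image of $K$, which has dimension $r-1$.
This happens with probability $1-p^{\,r-k}$, and \eqref{eq_random}
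follows.

Let $s$ be minimal with $2^s\ge2m$, so that $1\le s\le m$ and $2^s<4m$.
Induction on $k$, using \eqref{eq_random} and Pascal's rule, shows that
for $k-r\ge s$,
\[
   f(k,r)\,\ge\,\binom{k-s}{r}\,e^r\,(1-2^{-s})^r\,
   \prod_{i=1}^r(1-2^{-i}).
\]
The last product exceeds $1/4$, and $(1-2^{-s})^r\ge1/2$ for $r\le m$.
Therefore
\[
   \sum_{r=0}^{m-s}f(m,r)\,\ge\,\frac{(1+e)^{m-s}}{8}
   \,\ge\,\frac{(1+e)^m}{128\,m^2}.
\]
The sum has at most $m$ terms, and the theorem follows.
\end{pf}

\section{Betti numbers of quotients of homology spheres}\label{sect_main}

\subsection{Linearizing the chain complex}

We use two results from the literature. The first is the theorem of Dotzel
\& Hamrick~\cite{DH}: if $X$ is a finite $P$-CW complex with the mod $p$
homology of a sphere, then there is a real representation $V$ of $P$ such
that, for every $H\le P$, the fixed set $X^H$ has the mod $p$ homology of
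the unit sphere $S(V^H)$.

The second concerns the Brauer quotient
$M(H)=M^H/\sum_{K<H}{\rm tr}_K^H M^K$ of an $\F_p[P]$-module $M$. For a
finite $P$-set $\Omega$ one has $\F_p[\Omega](H)=\F_p[\Omega^H]$, and on
such permutation modules the Brauer quotient commutes with tensor products
and duals. Since $P$ is a $p$-group, direct summands of permutation
modules are permutation modules; see~\cite{Be} for these facts. By a
result of Bouc~\cite[\S 6]{Bo}, a map of permutation modules is split
injective if it induces injections on the Brauer quotients for all
$H\le P$.

The algebraic step in the following proof is a special case of Miller's
results on endotrivial complexes~\cite{M}.

\begin{prop}\label{prop_lin}
Let $X$ be a finite $P$-CW complex with the mod $p$ homology of $S^{n-1}$.
Then there is a real representation $V$ of $P$ of dimension $n$ such that
$X/P$ and $S(V)/P$ have the same mod $p$ Betti numbers.
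\end{prop}

\begin{pf}
Let $E$ be a bounded complex of finitely generated permutation modules
such that each $E(H)$ has one-dimensional homology, located in degree $0$.
We claim that $E$ is chain homotopy equivalent to the trivial module
$\F_p$. If the top degree of $E$ is positive, the top differential is
injective on all Brauer quotients. So it is split injective, and we can
remove a contractible summand to lower the top degree. Dually, we can
raise a negative bottom degree. We end with a single one-dimensional
module in degree $0$, and this module is trivial.

Choose $V$ by the theorem of Dotzel \& Hamrick. Let $M$ and $N$ be the
augmented cellular chain complexes of $X$ and of an equivariant
triangulation of $S(V)$. Their Brauer quotients at $H$ are the augmented
chain complexes of $X^H$ and $S(V^H)$, which have one-dimensional homology
in the same degree. Thus the claim applies to $M\otimes N^*$ and to
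$N^*\otimes N$, and we get equivariant chain homotopy equivalences
\[
   M\,\simeq\, M\otimes N^*\otimes N\,\simeq\, N .
\]
The coinvariants of $M$ and $N$ are the augmented chain complexes of the
two orbit spaces.
\end{pf}

\subsection{The main theorem}

\begin{thm}\label{thm_main}
Let $G$ be a finite group, let $n\ge1$, and let $X$ be a finite $G$-CW
complex with the mod $p$ homology of $S^{n-1}$. Then
\[
   \wb(X/G)\,\le\,2^{5n/2}\quad\mbox{for all }p,\qquad
   \wb(X/G)\,\le\,3^{\lfloor n/2\rfloor}\quad\mbox{for }p\ge5 .
\]
Conversely, there is a linear action of an elementary abelian $p$-group
$A$ with
\[
   \wb(S^{n-1}/A)\,\ge\,\frac{3^{\lfloor n/2\rfloor}}{128\,n^3}
   \quad\mbox{for odd }p,\qquad
   \wb(S^{n-1}/A)\,\ge\,\frac{2^n}{128\,n^3}\quad\mbox{for }p=2 .
\]
In particular, $\lim_{n\to\infty}B_p(n)^{1/n}=\sqrt3$ for every $p\ge5$.
\end{thm}

\begin{pf}
Let $P$ be a Sylow $p$-subgroup of $G$. The map $H^*(X/G)\to H^*(X/P)$,
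followed by the transfer, is multiplication by $[G:P]$
\cite[Ch.~III, \S 2]{Br}. Hence $\wb(X/G)\le\wb(X/P)$. Choose $V$ by
Proposition~\ref{prop_lin}. Since $V/P$ is the open cone over $S(V)/P$,
property (S1) gives
\[
   \wb(X/P)\,=\,\wb(S(V)/P)\,=\,b_c(V/P)\,\le\,\sigma(P,V).
\]
The upper bounds now follow from Theorems~\ref{thm_allp}
and~\ref{thm_sharp}.

For $n=1$ the lower bounds are met by the trivial action. For $n\ge2$ we
apply Theorem~\ref{thm_lower} with $m=\lfloor n/e\rfloor$. If $em<n$, we
add a trivial summand $\R$, which does not change $b_c(V/A)$.
\end{pf}

Betti numbers depend only on the characteristic of the coefficient field,
and in characteristic zero the transfer gives $\wb(X/G)\le1$ for a
rational homology sphere. So the bound $2^{5n/2}$ holds over every field.

\begin{rem}
{\rm The exact rates for $p=2$ and $p=3$ remain open. For $p=2$ the
stratified Betti number is not bounded by $2^{\dim V}$. The tensor product
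of two copies of the plane representation of the dihedral group of order
$8$ defines an action of the extraspecial group $2^{1+4}_+$ on $\R^4$. Its
stabilizers are the whole group, the trivial group, nine classes of order
$2$, and six classes of order $4$. Each stratum contributes at least one,
so $\sigma\ge17$.}
\end{rem}

\end{document}
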